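\documentclass[oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bbm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\CC{\mathbb{C}}
\def\FF{\mathbb{F}}
\def\GG{\mathbb{G}}
\def\MM{\mathbb{M}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\calF{\mathcal{F}}
\def\calL{\mathcal{L}}
\def\NP{\mathrm{NP}}
\def\IHP{\mathrm{IHP}}
\def\GNP{\mathrm{GNP}}
\def\Vol{\mathrm{Vol}}
\def\Zar{\mathrm{Zar}}
\def\Fr{\mathrm{Fr}}
\def\Tr{\mathrm{Tr}}
\def\ux{\underline{x}}
\def\bx{\mathbbm{x}}
\def\bV{\mathbf{V}}

\begin{document}

\title[Generic Newton polygon with parallelotope base]
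{Generic Newton polygon for exponential sums with parallelotope base in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Delta$ be an $n$-dimensional lattice parallelotope with a vertex at the origin and denominator $D$. For $p>(n+4)D$, Ren computed the generic Newton polygon of the Artin--Schreier--Witt towers with base $\Delta$ at the points attached to the integer dilates of $\Delta$, and deduced a distribution of the slopes. We prove that the formula for these points holds for every prime $p\nmid\Vol(\Delta)$, that is, whenever non-degenerate polynomials exist. The distribution holds as soon as $p$ exceeds the denominator of each facet, and this bound is sharp. We also compute the polygon at fractional dilates. When $\Delta$ is a rectangular box, this gives all supporting lines of integer slope, for every such prime and every conductor. In particular, each normalized Newton slope lies between the floor and the ceiling of the corresponding Hodge slope.
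\end{abstract}

\subjclass[2020]{11T23 (primary), 11L07, 14F30 (secondary)}
\keywords{Artin--Schreier--Witt towers, exponential sums, generic Newton polygon, improved Hodge polygon}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec1}

We begin with the $L$-functions and polygons that appear in our results. Fix a prime $p$. Let $f(\ux)=\sum a_P\ux^P$ be a Laurent polynomial in $n$ variables over $\overline\FF_p$, let $\FF_q$ with $q=p^m$ be the field generated by its coefficients, and let $\hat f=\sum\hat a_P\ux^P$ be its coefficientwise Teichm\"uller lift. Throughout, $\chi:\ZZ_p\to\CC_p^\times$ is a nontrivial finite character, of conductor $p^{m_\chi}$. Put
\[
L_f^*(\chi,s):=\prod_{\ux\in|\GG_{m,\FF_q}^n|}
\Big(1-\chi\big(\Tr_{\QQ_{q^{\deg\ux}}/\QQ_p}\hat f(\hat\ux)\big)s^{\deg\ux}\Big)^{-1}.
\]
The \emph{characteristic power series} $C_f^*(\chi,s)$ is the series with constant term $1$ determined by
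\begin{equation}\label{LC}
L_f^*(\chi,s)^{(-1)^{n-1}}=\prod_{t=0}^nC_f^*(\chi,q^ts)^{(-1)^t\binom nt}.
\end{equation}
We write $\NP(f,\chi)$ for its Newton polygon, normalized so that $q$ has valuation $(p-1)p^{m_\chi-1}$, and $\alpha_1\le\alpha_2\le\cdots$ for the slopes of this polygon.

Let $\bV_1,\dots,\bV_n\in\ZZ^n$ be linearly independent, and let
$\Delta=\{\sum z_i\bV_i\mid 0\le z_i\le1\}$.
A Laurent polynomial $f$ supported on $\Delta$ is \emph{non-degenerate} if, for each face $\tau$ not containing the origin, the partial derivatives of the restriction $f_\tau$ have no common zero in $(\overline\FF_p^\times)^n$. These polynomials form a Zariski open subset $\calF(\Delta)$ of the space of coefficients, and for them \eqref{LC} is a polynomial \cite{AS,LWei}. The set $\calF(\Delta)$ is nonempty if and only if $p\nmid\Vol(\Delta)$ (Lemma~\ref{nonempty}). Following \cite{Ren}, the \emph{generic Newton polygon} $\GNP(\Delta)$ is the infimum of $\NP(f,\chi)$ over all $f\in\calF(\Delta)$ and all $\chi$.

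\begin{notation}
Write $Q=\sum z_i(Q)\bV_i$ for $Q\in\RR^n$. Define the positive integer $d_i$ by $z_i(\ZZ^n)=\frac1{d_i}\ZZ$, and put $D:=\mathrm{lcm}(d_1,\dots,d_n)$. Let $g_i$ be the greatest common divisor of the entries of $\bV_i$; it divides $d_i$. For the box $\prod[0,d_i]$ we have $g_i=d_i$.

Let $\MM(\Delta)$ be the set of $Q\in\ZZ^n$ with all $z_i(Q)\ge0$. The \emph{weight} of such a point is $w(Q):=\max_iz_i(Q)$. For $c\in\RR$ put
\begin{gather*}
\Delta_c^-:=\{Q\in\MM(\Delta)\mid w(Q)<c\},\qquad
\Delta_c^+:=\{Q\in\MM(\Delta)\mid w(Q)\le c\},\\
\bx_c^\pm:=\#\Delta_c^\pm,\qquad
h_c^\pm:=\sum_{Q\in\Delta_c^\pm}\big(\lfloor pw(Q)-c\rfloor-\lfloor w(Q)-c\rfloor\big).
\end{gather*}
\end{notation}

Ren \cite{Ren} proved that $\GNP(\Delta)$ passes through $(\bx_k^\pm,h_k^\pm)$ for all integers $k\ge0$, provided that $p\nmid n!\Vol(\Delta)$ and $p>(n+4)D$. We remove the lower bound on $p$, and we allow fractional values in place of $k$.

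\begin{definition}
A number $c\in\frac1{p-1}\ZZ_{\ge0}$ is \emph{admissible} if for each $i$ either $p\equiv1\pmod{d_i/g_i}$, or the distance from $c$ to $\frac1{g_i}\ZZ$ is less than $1/d_i$.
\end{definition}

Nonnegative integers are always admissible. For a box, all of $\frac1{p-1}\ZZ_{\ge0}$ is admissible. Our main result is the following.

\begin{theorem}\label{main}
Assume $p\nmid\Vol(\Delta)$. There is a nonempty Zariski open subset $O_\Zar\subset\calF(\Delta)$ with the following property. For every $f\in O_\Zar$, every $\chi$ and every admissible $c$, the polygon $\NP(f,\chi)$ passes through the points $(\bx_c^\pm,h_c^\pm)$ and lies on or above the line of slope $(p-1)c$ through them. The same is true of $\GNP(\Delta)$.
\end{theorem}

The distribution of slopes found in \cite{Ren} needs the points $(\bx_k^\pm,h_k^\pm)$ to be vertices. This does require a lower bound on $p$, but one that is independent of $n$.

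\begin{theorem}\label{distribution}
Let $f\in O_\Zar$, and let $\chi$ be arbitrary.
\begin{enumerate}
\item Suppose $p>\max_id_i$. For every integer $k\ge0$, the number of $q$-adic slopes of $L_f^*(\chi,s)^{(-1)^{n-1}}$ that are less than (resp.\ at most) $k/p^{m_\chi-1}$ is
\[
\sum_{t=0}^n(-1)^t\binom nt\bx^-_{k-tp^{m_\chi-1}}
\qquad\Big(\text{resp. }\sum_{t=0}^n(-1)^t\binom nt\bx^+_{k-tp^{m_\chi-1}}\Big).
\]
\item For every $p$ and every $n\ge2$, the conclusion of (1) is false for $\Delta=[0,p+1]^n$.
\end{enumerate}
\end{theorem}

When every $c$ is admissible, we can locate the slopes one at a time. Let $w_1\le w_2\le\cdots$ be the weights of the points of $\MM(\Delta)$, so that the slopes of the Hodge polygon are the numbers $(p-1)w_j$.

\begin{theorem}\label{box}
Assume $p\nmid\Vol(\Delta)$ and $p\equiv1\pmod{d_i/g_i}$ for all $i$; the congruences are automatic when $\Delta$ is a box. Let $f\in O_\Zar$, and let $\chi$ be arbitrary.
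\begin{enumerate}
\item For every $j\ge1$ we have
$\lfloor(p-1)w_j\rfloor\le\alpha_j\le\lceil(p-1)w_j\rceil$.
\item For every integer $\lambda\ge0$ and $c=\lambda/(p-1)$, we have
\[
\sum_{j\ge1}\max(0,\lambda-\alpha_j)=\sum_{0<u<pc,\ p\nmid u}\bx^-_{c-u/p}.
\]
For the box $\prod[0,d_i]$, the term on the right is $\prod_i\lceil d_i(c-u/p)\rceil$.
\item Suppose $p>2D$. For every weight $v$, the polygon $\NP(f,\chi)$ has the vertex $(\bx_v^+,h_c^+)$, where $c=\lceil(p-1)v\rceil/(p-1)$.
\end{enumerate}
\end{theorem}

Thus (2) gives every supporting line of integer slope, and (3) gives an explicit vertex over every vertex of the Hodge polygon. The theorem of \cite{Ren} confines each $\alpha_j$ to an interval of length $p-1$, whereas (1) confines it to an interval of length at most $1$. By \eqref{LC}, the sum in (2) for the $L$-function is an alternating sum of the same expressions.

\begin{remark}
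Admissibility cannot be dropped from Theorem~\ref{main}; see Example~\ref{counter}. We do not determine the whole polygon. Even for a box, the position of $\alpha_j$ inside the interval in Theorem~\ref{box}(1) is left open in general, and so is its independence of $\chi$.
\end{remark}

Besides \cite{Ren}, the following works are close to ours.
\begin{itemize}
\item The Hodge bound is due to Adolphson and Sperber \cite{AS}, and to Liu and Wan \cite{LW} in the $T$-adic setting. Wan \cite{Wan93,Wan04} studied when it is generically attained.
\item For $n=1$ and large $p$, the generic polygon was found by Zhu \cite{Zhu03} and by Blache and F\'erard \cite{BF}; see Moore and Zhu \cite{MZ} for two poles and $p>2D$. Our heights $h_c^\pm$ extend the one-variable expression $\sum_{j=1}^k\lceil(pj-k)/d\rceil$. Davis, Wan and Xiao \cite{DWX} showed that the slopes form arithmetic progressions for large conductors.
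\item For $n=2$, rectangles were studied by Zhu \cite{Zhu16} and triangles by Ren \cite{Ren2}, in both cases for large $p$.
\item For an arbitrary polytope, conductor $p$ and large $p$, Ren \cite{Ren3} recently showed that the generic $q$-adic slopes attached to weights below $1$ are within $O_\Delta(1/p)$ of those weights.
\end{itemize}

The proof has four steps.

Step 1: In \S\ref{sec3} we shift the floor function in Ren's improved Hodge polygon by $c$. Contact with the new bound is governed by a matrix over $\FF_p[\widetilde a_P]$ that does not depend on $\chi$. For small $p$ many minors contribute to it, and we isolate one of them by its degree.

Step 2: In \S\ref{sec51} we express the nonvanishing of this minor through the operators $\theta_i+\pi\theta_if$ of the twisted de Rham complex. This criterion does not mention Frobenius, so it tolerates changes of coordinates. It is an elementary form of the twisted Cartier isomorphism; compare \cite{OV}.

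Step 3: We apply the criterion to $f=F(Y_1,\dots,Y_n)$, where $F$ is multilinear and $Y_i$ is supported on the $i$-th edge of $\Delta$. Using $Y_i$ as a coordinate at infinity (\S\ref{sec53}), we degenerate the problem to a direct sum of twisted problems for $F$.

Step 4: In \S\ref{sec52} we solve these problems for all $p$. Polynomials supported on vertices, the decomposition by the order of the coordinates, and determinants of Artin--Hasse coefficients all occur in \cite[\S5]{Ren}. We replace the leading-term analysis there, which needs $p$ large, by a convex weight in the spirit of the decomposition theorems of \cite{Wan93,Le}.

\section{Dwork's trace formula}\label{sec2}

The group $\ZZ^n/\sum\ZZ\bV_i$ has order $\Vol(\Delta)$. It embeds in $\prod\ZZ/d_i\ZZ$ and surjects onto each factor. Hence $\Vol(\Delta)$ and $D$ have the same prime divisors.

\begin{lemma}\label{nonempty}
The set $\calF(\Delta)$ is nonempty if and only if $p\nmid\Vol(\Delta)$.
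\end{lemma}

\begin{proof}
Suppose $p\nmid\Vol(\Delta)$. A face $\tau$ of dimension $r$ not containing the origin has $r+1$ vertices that are linearly independent modulo $p$. So being a critical point of $f_\tau$ is a condition of codimension at least $r+1$ on pairs $(f,\ux)$. The critical locus of each $f_\tau$ is stable under a subtorus of dimension $n-r$. Counting dimensions, it is empty for general $f$.

Suppose $p\mid d_i$, and let $\tau$ be the facet $d_iz_i=d_i$. Since $d_iz_i$ is a primitive integral linear form, the $n$ polynomials $x_j\partial f_\tau/\partial x_j$ are linearly dependent. They therefore have a common zero on the $(n-1)$-dimensional projective toric variety of $\tau$, and $f$ is degenerate along some face of $\tau$.
\end{proof}

From now on $p\nmid\Vol(\Delta)$. By Grothendieck's specialization theorem (\cite[Theorem~2.3.1]{Katz}; see \cite[\S1]{Wan04} for this family), there is a nonempty Zariski open subset of $\calF(\Delta)$ on which the $q$-adic Newton polygon of $L_f^*(\chi_0,s)^{(-1)^{n-1}}$ is constant, where $\chi_0$ is a fixed character of conductor $p$. We take $O_\Zar$ to be such a subset. By \eqref{LC}, $\NP(f,\chi_0)$ is constant on it too.

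\begin{notation}
Let $E(Z)=\exp(\sum_{s\ge0}Z^{p^s}/p^s)=\sum_ju_jZ^j\in\ZZ_p[\![Z]\!]$ be the Artin--Hasse exponential, with $u_j=0$ for $j<0$. For indeterminates $\widetilde a_P$, write
\[
\prod_{P\in\Delta\cap\ZZ^n}E(\pi\widetilde a_P\ux^P)=\sum_{R,j}\widetilde e_{R,j}\,\pi^j\ux^R.
\]
The polynomial $\widetilde e_{R,j}\in\ZZ_p[\widetilde a_P]$ is homogeneous of degree $j$, and it is zero unless $j\ge0$ and $R\in j\Delta$.
\end{notation}

Given $\chi$, let $\pi$ be the uniformizer of $\ZZ_p[\chi(1)]$ with $E(\pi)=\chi(1)$. Its normalized valuation is $1/m$. Let $\Fr$ be the Frobenius of $\ZZ_q[\pi]$ fixing $\pi$.

\begin{theorem}[{\cite[Theorem~4.8]{LW}; see also \cite[\S\S2--3]{Ren}}]\label{trace}
Let $N$ be the matrix with entries $N_{Q,Q'}=\sum_j\widetilde e_{pQ-Q',j}(\hat a)\pi^j$ for $Q,Q'\in\MM(\Delta)$. Then
\[
C_f^*(\chi,s)=\det\big(I-s\,\Fr^{m-1}(N)\cdots\Fr(N)N\big).
\]
\end{theorem}

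\section{The shifted improved Hodge polygons}\label{sec3}

\begin{notation}
Fix an integer $\lambda\ge0$ and a sign $\pm$, and put $c=\lambda/(p-1)$. The \emph{level} of $z\in\ZZ_{(p)}$ is
\[
\ell(z):=\lfloor z-c\rfloor\ \text{ for the sign }-,\qquad
\ell(z):=\lceil z-c\rceil-1\ \text{ for the sign }+.
\]
The function $\ell$ is nondecreasing and $\ell(z+1)=\ell(z)+1$. Since $pz-c=p(z-c)+\lambda$, we have
\begin{equation}\label{digit}
\ell(pz)=\lambda+p\ell(z)+b(z)\quad\text{with}\quad0\le b(z)\le p-1,
\end{equation}
and $b(z)$ depends only on $z$ modulo $\ZZ$. For $Q\in\MM(\Delta)$ put
\[
\ell(Q):=\ell(w(Q)),\qquad h(Q):=\ell(pQ)-\ell(Q),
\]
and extend $\ell$ and $h$ additively to finite sets.
\end{notation}

We have $\Delta_c^\pm=\{Q\mid\ell(Q)<0\}$. The number $v=w(Q)-c$ lies in $\ZZ_{(p)}$, so it is an integer exactly when $pv$ is. Hence for either sign
\[
h(Q)=\lfloor pw(Q)-c\rfloor-\lfloor w(Q)-c\rfloor=\lambda+\lfloor pv\rfloor-\lfloor v\rfloor.
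\]
In particular $h(\Delta_c^\pm)=h_c^\pm$. Moreover $h(Q)\le\lambda$ if $w(Q)\le c$, and $h(Q)\ge\lambda$ if $w(Q)\ge c$, and
\begin{equation}\label{window}
h(Q)=\lambda\quad\Longleftrightarrow\quad|w(Q)-c|<1/p.
\end{equation}

\begin{definition}
The polygon $\IHP_c(\Delta)$ is the convex polygon starting at the origin with slopes $h(Q)$, $Q\in\MM(\Delta)$. We denote by $\calL_c$ its supporting line of slope $\lambda$, which is the line of that slope through the points $(\bx_c^\pm,h_c^\pm)$.
\end{definition}

For integral $c$ this is the improved Hodge polygon of \cite{Ren}.

\begin{notation}
Let $H$ be the matrix over $\FF_p[\widetilde a_P]$ with entries
\[
H_{Q,Q'}:=\widetilde e_{pQ-Q',\,\ell(pQ)-\ell(Q')}\bmod p\qquad(Q,Q'\in\MM(\Delta)).
\]
Its submatrix with rows $S$ and columns $S'$ is $H_{S,S'}$; minors are taken with respect to a fixed order on $\MM(\Delta)$. For an integer $x\ge0$, let $\mathscr S_x$ be the set of $S\subset\MM(\Delta)$ with $\#S=x$ and $h(S)=\calL_c(x)$. These are the $x$-element sets with
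\begin{equation}\label{between}
\{Q\mid h(Q)<\lambda\}\subset S\subset\{Q\mid h(Q)\le\lambda\}.
\end{equation}
When $\nu:=\#\mathscr S_x$ is positive, put
\[
W:=(\det H_{S,S'})_{S,S'\in\mathscr S_x},\qquad U_x:=W^{(p^{\nu-1})}\cdots W^{(p)}W,
\]
where $(p^j)$ denotes the entrywise $p^j$-th power.
\end{notation}

\begin{proposition}\label{contact}
For every $f\in\calF(\Delta)$ and every $\chi$, the polygon $\NP(f,\chi)$ lies on or above $\IHP_c(\Delta)$. If $\mathscr S_x\ne\emptyset$, it meets $\calL_c$ at $x$ if and only if $U_x(f)\ne0$.
\end{proposition}

\begin{proof}
If $\widetilde e_{pQ-Q',j}\ne0$, then $w(pQ)\le w(Q')+j$, so $j\ge\ell(pQ)-\ell(Q')$. Replace $N$ by its diagonal conjugate $(\pi^{\ell(Q')-\ell(Q)}N_{Q,Q'})$, which does not affect Theorem~\ref{trace}. Row $Q$ is then divisible by $\pi^{h(Q)}$, and the quotient reduces modulo $\pi$ to row $Q$ of $H(f)$. Thus row $S$ of $\bigwedge^xN$ is divisible by $\pi^{h(S)}$. The height of $\NP(f,\chi)$ at $x$ is the least valuation of an eigenvalue of the completely continuous operator
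\[
\textstyle\mathcal N:=\bigwedge^x\big(\Fr^{m-1}(N)\cdots N\big).
\]
This gives the lower bound.

Suppose $\mathscr S_x\ne\emptyset$. The matrix $\pi^{-\calL_c(x)}\bigwedge^xN$ is integral. Modulo $\pi$, its rows outside $\mathscr S_x$ vanish, and its block on $\mathscr S_x\times\mathscr S_x$ is $W(f)$. So the Fredholm determinant of $\pi^{-m\calL_c(x)}\mathcal N$ reduces to
$\det\big(I-sW(f)^{(p^{m-1})}\cdots W(f)\big)$.
It has a unit root if and only if the semilinear map $v\mapsto(W(f)v)^{(1/p)}$ on $\FF_q^\nu$ is not nilpotent. This holds if and only if the $\nu$-th iterate of that map is nonzero, that is, $U_x(f)\ne0$.
\end{proof}

For small $p$ the set $\mathscr S_x$ can have many elements, and a single nonzero minor does not obviously prevent $U_x$ from vanishing. The next lemma handles this.

\begin{lemma}\label{degree}
Let $S_0\in\mathscr S_x$ be contained in $\Delta_c^\pm$, and put $S_\nu=S_0$. Then one of the homogeneous components of the $(S_0,S_0)$-entry of $U_x$ is
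\[
\sum\ \prod_{j=0}^{\nu-1}(\det H_{S_{j+1},S_j})^{p^j},
\]
where the sum is over those $S_1,\dots,S_{\nu-1}\in\mathscr S_x$ that are contained in $\Delta_c^\pm$.
\end{lemma}

\begin{proof}
The entry itself is the same sum over all $S_1,\dots,S_{\nu-1}\in\mathscr S_x$. The minor $\det H_{S,S'}$ is homogeneous of degree $\calL_c(x)+\ell(S)-\ell(S')$. So each product is homogeneous of degree
\[
\text{constant}-\sum_{j=1}^{\nu-1}(p^j-p^{j-1})\,\ell(S_j).
\]
By \eqref{window}, a point with $h(Q)=\lambda$ has level $-1$ if it lies in $\Delta_c^\pm$, and level $0$ otherwise. By \eqref{between}, the members of $\mathscr S_x$ that minimize $\ell(S)$ are therefore exactly those contained in $\Delta_c^\pm$. The displayed sum is thus the component of the largest possible degree.
\end{proof}

\section{The generic Newton polygon}\label{sec4}

We deduce the theorems of \S\ref{sec1} from the following proposition, which is proved in \S\ref{sec5}.

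\begin{proposition}\label{key}
If $c$ is admissible, then $\det H_{\Delta_c^\pm,\Delta_c^\pm}\ne0$ in $\FF_p[\widetilde a_P]$ for both signs.
\end{proposition}

\begin{lemma}\label{spread}
If $U_x$ is not the zero matrix, then $\NP(f,\chi)$ meets $\calL_c$ at $x$ for all $f\in O_\Zar$ and all $\chi$.
\end{lemma}

\begin{proof}
Since $O_\Zar$ is dense, $U_x$ is nonzero at one of its points. By Proposition~\ref{contact}, the polygon $\NP(f,\chi_0)$ meets $\calL_c$ at $x$ for that point, and hence for all $f\in O_\Zar$. The same proposition now gives $U_x(f)\ne0$ for all $f\in O_\Zar$, and then the assertion for every $\chi$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{main}}]
Take $x=\bx_c^\pm$ and $S_0=\Delta_c^\pm$. The sum in Lemma~\ref{degree} has a single term, which is nonzero by Proposition~\ref{key}. So Lemma~\ref{spread} applies. By Proposition~\ref{contact}, all the polygons $\NP(f,\chi)$ with $f\in\calF(\Delta)$ lie on or above $\calL_c$. The assertion for their infimum follows.
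\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{distribution}}]
(1) Take $c=k$. Every weight lies in some $\frac1{d_i}\ZZ$, so \eqref{window} shows that $h(Q)=\lambda$ only when $w(Q)=k$. Hence $\IHP_k(\Delta)$ lies strictly above $\calL_k$ outside $[\bx_k^-,\bx_k^+]$, and so does $\NP(f,\chi)$. By Theorem~\ref{main}, exactly $\bx_k^-$ of the $\alpha_j$ are less than $(p-1)k$, and exactly $\bx_k^+$ are at most $(p-1)k$. Replacing $s$ by $q^ts$ adds $t(p-1)p^{m_\chi-1}$ to each normalized slope, so the formulas follow from \eqref{LC}.

(2) Take $c=1$ and the sign $-$. Multiplication by $p$ modulo $p+1$ is a permutation $\iota$ of $\Delta_1^-=\{0,\dots,p\}^n$. It exchanges $Q_1=(1,p,0,\dots,0)$ and $Q_2=(p,1,0,\dots,0)$. By \eqref{window}, $h(Q_1)=h(Q_2)=\lambda$. So $S_0=\Delta_1^-\setminus\{Q_1,Q_2\}$ is stable under $\iota$ and belongs to $\mathscr S_x$ for $x=\bx_1^--2$.

Set $\widetilde a_P=0$ unless $P$ is a nonzero vertex. For $Q,Q'\in\Delta_1^-$ we then have $H_{Q,Q'}=0$ unless $Q'=\iota(Q)$. The entries $H_{Q,\iota(Q)}$ remain nonzero, being the $1\times1$ determinants of Proposition~\ref{cube} below for $t=0$. The only surviving term in Lemma~\ref{degree} is thus the one with all $S_j=S_0$, and it is nonzero. By Lemma~\ref{spread}, at most $\bx_1^--2$ of the $\alpha_j$ are less than $p-1$. By \eqref{LC}, the first formula of (1) fails for $k=1$.
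\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{box}}]
For every integer $\lambda\ge0$, Theorem~\ref{main} gives $\alpha_j\le\lambda$ for $j\le\bx_c^+$, and $\alpha_j\ge\lambda$ for $j>\bx_c^-$. Taking $\lambda=\lceil(p-1)w_j\rceil$ and $\lambda=\lfloor(p-1)w_j\rfloor$ proves (1).

The left side of (2) equals
\[
\lambda\bx_c^+-h_c^+=\sum_{Q\in\Delta_c^+}\big(\lfloor p(c-w(Q))\rfloor-\lfloor c-w(Q)\rfloor\big).
\]
The term of $Q$ counts the positive integers $u$ prime to $p$ with $w(Q)\le c-u/p$. Equality is impossible here, because $c-w(Q)\in\ZZ_{(p)}$. Exchanging the two summations proves (2).

If $p>2D$, the intervals $[\lfloor(p-1)v\rfloor,\lceil(p-1)v\rceil]$ for $v\in\frac1D\ZZ$ are pairwise disjoint. So by (1) there is a vertex at $\bx_v^+$. The number $c$ in (3) satisfies $v\le c<v+1/D$. Hence $\bx_c^+=\bx_v^+$, and the height there is $h_c^+$.
\end{proof}

\begin{example}\label{counter}
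Let $\bV_1=(3,1)$, $\bV_2=(1,2)$, $p=19$ and $c=2/3$. Here $d_i=5$ and $g_i=1$, and $c$ is not admissible. In the coordinates $(z_1,z_2)$, the set $\Delta_c^\pm$ consists of $(0,0)$, $Q=(\frac15,\frac25)$ and $(\frac35,\frac15)$. No weight is within $1/19$ of $c$, so $\mathscr S_3=\{\Delta_c^\pm\}$. For each $Q'\in\Delta_c^\pm$ we have $\ell(pQ)-\ell(Q')=7$ and $z_2(pQ-Q')\ge36/5$, so $H_{Q,Q'}=0$. By Proposition~\ref{contact}, no $\NP(f,\chi)$ passes through $(\bx_c^\pm,h_c^\pm)$.
\end{example}

\section{Nonvanishing of the universal determinant}\label{sec5}

It remains to find one polynomial supported on $\Delta$, not necessarily non-degenerate, at which the determinant of Proposition~\ref{key} is nonzero. We keep $\lambda$, $c$ and the sign fixed, and we work over $K=\overline\FF_p$, with $\pi$ an indeterminate.

\subsection{Proof of Proposition~\ref{key} assuming Propositions~\ref{cube} and~\ref{edge}}\label{sec51}

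\begin{notation}
We use the coordinates $z=(z_1,\dots,z_n)$ and the monomials $X^z$ for $z\in\ZZ_{(p)}^n$, where $X_i=\ux^{\bV_i}$. Put $\ell(z):=\max_i\ell(z_i)$, and let $\theta_i$ be the $K[\pi]$-linear derivation with $\theta_iX^z=z_iX^z$. For a finite sum $f=\sum a_zX^z$ with exponents in $[0,1]^n$, put $E_f:=\prod E(\pi a_zX^z)$ and
\[
H^f_{z,z'}:=\text{the coefficient of }\pi^{\ell(pz)-\ell(z')}X^{pz-z'}\text{ in }E_f.
\]
For $z\in\ZZ_{(p)}$, let $\rho(z):=pz-\ell(pz)+\ell(z)$. This is the element of $pz+\ZZ$ with the same level as $z$. It satisfies $\rho(z+1)=\rho(z)+1$, and $\rho$ permutes $\frac1d\ZZ$ whenever $p\nmid d$. For $0\le r<1$ we have $r\le pr\le r+p-1$, so
\begin{equation}\label{beta}
pr-\rho(r)=\ell(pr)-\ell(r)\in\{0,\dots,p-1\}.
\end{equation}
We apply $\rho$ to vectors coordinatewise.
\end{notation}

The first ingredient concerns polynomials supported on the vertices.

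\begin{proposition}\label{cube}
Let $F=\sum a_I\prod_{i\in I}X_i$, the sum being over the nonempty subsets $I\subset\{1,\dots,n\}$. Let $r\in(\ZZ_{(p)}\cap[0,1))^n$ and $t\in\ZZ$. Then
\[
\det\big(H^F_{z,\rho(z')}\big),\qquad z,z'\in r+\ZZ_{\ge0}^n,\quad\ell(z)<t,\ \ell(z')<t,
\]
is a nonzero polynomial in the $a_I$.
\end{proposition}

The second concerns a single edge. Fix $i$ and omit it from $d_i,g_i,X_i,\theta_i$. Let $A=K[X^{1/d}]$, let $A_j$ be the span of its monomials $X^z$ with $\ell(z)\le j$, and put $\Omega=\rho(\frac1d\ZZ_{\ge0})$.

\begin{proposition}\label{edge}
Suppose that $c$ is admissible. There are a polynomial $Y$ of degree $g$ in $X^{1/g}$, a function $\omega:\Omega\to\ZZ$ with $\omega(z+1)=\omega(z)+2$, and two bases $(v_z^0)_{z\in\Omega}$ and $(v_z^1)_{z\in\Omega}$ of $A$ with the following properties.
\begin{enumerate}
\item In each basis, the vectors with $\ell(z)\le j$ span $A_j$.
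\item We have
\[
\theta v_z^0=z\,v_z^1+\cdots,\qquad(\theta Y)\,v_z^0=v_{z+1}^1+\cdots,\qquad Yv_z^1=v_{z+1}^1+\cdots.
\]
The dots denote combinations of vectors $v^1_{z'}$ with $\omega(z')<\omega(z)$ in the first formula, and with $\omega(z')<\omega(z+1)$ in the other two.
\end{enumerate}
\end{proposition}

We combine them through a criterion that covers two situations:
\begin{itemize}
\item[(a)] $\Sigma'=\Sigma=\prod_i\frac1{d_i}\ZZ_{\ge0}$, and $f$ has exponents in $\Sigma\cap[0,1]^n$;
\item[(b)] $\Sigma'=r+\ZZ_{\ge0}^n$ and $\Sigma=\rho(r)+\ZZ_{\ge0}^n$ with $r$ as above, and $f$ has exponents in $\{0,1\}^n$.
\end{itemize}
In both cases $\Sigma\cap p\ZZ_{(p)}^n=p\Sigma'$; in case (b) this follows from \eqref{beta}. Let $M$ be the $K$-span of the monomials $\pi^jX^z$ with $z\in\Sigma$ and $j\ge\ell(z)$, graded by $j$. Its graded pieces are finite-dimensional and vanish for $j\ll0$. It is stable under the operators $\nabla_i:=\theta_i+\pi\,\theta_i(f)$.

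\begin{lemma}\label{criterion}
In cases (a) and (b), the following are equivalent.
\begin{enumerate}
\item For every integer $t\le0$, the matrix $(H^f_{z,z'})$, indexed by the $z\in\Sigma'$ and $z'\in\Sigma$ of level less than $t$, has linearly independent rows.
\item For every integer $t\le0$,
\begin{equation}\label{span}
M=M_{<t}+M_{\ge\lambda+pt}+\pi M+\sum_{i=1}^n\nabla_iM.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\overline M$ be the completion of $M/\pi M$ for the grading. Its elements are the formal series in the monomials $\pi^{\ell(z)}X^z$, $z\in\Sigma$. Since \eqref{span} is a statement about a finite-dimensional quotient, it is equivalent to
\begin{equation}\label{span2}
\overline M=\overline M_{<t}+\overline M_{\ge\lambda+pt}+\sum_i\nabla_i\overline M.
\end{equation}
Let $\Psi$ be the projection of $\overline M$ onto the space $V$ of series with exponents in $p\Sigma'$, so that $\ker\Psi=\sum\theta_i\overline M$. Multiplication by $E_f$ is an automorphism of each $\overline M_{\ge j}$. Hence $\Phi:=\Psi\circ E_f$ maps $\overline M_{\ge j}$ onto $V_{\ge j}$. The matrix of $\Phi$ is $H^f$. By \eqref{digit}, $\ell(z)<t$ if and only if $\ell(pz)<\lambda+pt$. So the condition in (1) for $t$ is
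\begin{equation}\label{onto}
V=\Phi(\overline M_{<t})+V_{\ge\lambda+pt}.
\end{equation}

Put $\gamma_i=\pi\theta_i(f)$ and $\Gamma_i=\sum_{s\ge1}\gamma_i^{p^s}$. Multiplication by $\Gamma_i$ commutes with all $\theta_j$, and hence with $\nabla_j$, $\Psi$ and $\Phi$. From $ZE'(Z)=E(Z)\sum_{s\ge0}Z^{p^s}$ we obtain
\[
E_f^{-1}\circ\theta_i\circ E_f=\nabla_i+\Gamma_i.
\]
Since $\theta_i^p=\theta_i$, taking $p$-th powers gives $\nabla_i^p-\nabla_i=\Gamma_i-\Gamma_i^p=\gamma_i^p$. Therefore $\Gamma_i\overline M\subset\gamma_i^p\overline M\subset\nabla_i\overline M$. We conclude that
\begin{equation}\label{two}
\Phi\circ\nabla_i=-\Gamma_i\Phi,\qquad
\ker\Phi=\sum_i(\nabla_i+\Gamma_i)\overline M\subset\sum_i\nabla_i\overline M.
\end{equation}

If \eqref{onto} holds, then $\overline M=\overline M_{<t}+\overline M_{\ge\lambda+pt}+\ker\Phi$, and \eqref{two} gives \eqref{span2}.

Conversely, assume (2). We prove \eqref{onto} by induction on $t$; it is trivial for $t\ll0$. Applying $\Phi$ to \eqref{span2} gives
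\[
V=\Phi(\overline M_{<t})+V_{\ge\lambda+pt}+\sum_i\Gamma_iV.
\]
The series $\Gamma_i$ raises degrees by at least $p$. So \eqref{onto} for $t-1$ and \eqref{two} give
\[
\Gamma_iV\subset\Phi(\nabla_i\overline M_{<t-1})+V_{\ge\lambda+pt}\subset\Phi(\overline M_{<t})+V_{\ge\lambda+pt}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
Choose $F$ over $K$ so that the determinants of Proposition~\ref{cube} are nonzero for all $t\le0$ and all $r\in\prod(\frac1{d_i}\ZZ\cap[0,1))$. This is possible because only finitely many of these matrices are nonempty. By Lemma~\ref{criterion}, \eqref{span} holds for $F$ and all $t\le0$ in case (b), for each such $r$. It therefore holds for the direct sum $M^0$ of these modules, which is the span of the $\pi^jX^z$ with $z\in\prod\Omega_i$ and $j\ge\ell(z)$.

Apply Proposition~\ref{edge} to each edge. For $\eta\in K^\times$ put
\[
f=F(\eta^2Y_1,\dots,\eta^2Y_n).
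\]
Since $X_i^{1/g_i}=\ux^{\bV_i/g_i}$, this is a Laurent polynomial in $\ux$ supported on $\Delta$. Consider it in case (a). By Proposition~\ref{edge}(1), the module $M$ has the basis
\begin{equation}\label{basis}
\pi^j\prod_{k=1}^n\eta^{\omega_k(z_k)}v^1_{k,z_k},\qquad z\in\prod_k\Omega_k,\quad j\ge\ell(z).
\end{equation}
The subspaces $M_{<t}$, $M_{\ge\lambda+pt}$ and $\pi M$ are spanned by the basis vectors with $j<t$, $j\ge\lambda+pt$ and $j>\ell(z)$, respectively, just as in $M^0$.

For the map $\nabla_i:M\to M$, use \eqref{basis} in the target, and use \eqref{basis} with $v^0_{i,z_i}$ in place of $v^1_{i,z_i}$ in the source. We have
\[
\nabla_i=\theta_i+\pi\,\eta^2\theta_i(Y_i)\,\frac{\partial F}{\partial X_i}(\eta^2Y_1,\dots,\eta^2Y_n),
\]
and the last factor does not involve $Y_i$. By Proposition~\ref{edge}(2), the entries of the matrix of $\nabla_i$ are polynomials in $\eta$, and the dotted terms contribute only positive powers of $\eta$. At $\eta=0$ this matrix becomes that of $\theta_i+\pi\theta_i(F)$ on $M^0$.

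Condition \eqref{span} says that a finite matrix built from these entries has independent rows, and it is vacuous for $t\ll0$. It holds at $\eta=0$ for all $t\le0$, hence also at some $\eta\in K^\times$. For this $\eta$, Lemma~\ref{criterion} shows that the rows of $(H^f_{z,z'})$, indexed by the points of $\prod\frac1{d_i}\ZZ_{\ge0}$ of negative level, are independent. As $f$ is supported on $\MM(\Delta)$, the rows indexed by $\Delta_c^\pm$ vanish outside the columns indexed by $\Delta_c^\pm$. Thus $\det H_{\Delta_c^\pm,\Delta_c^\pm}(f)\ne0$.
\end{proof}

\subsection{Proof of Proposition~\ref{cube}}\label{sec52}

\begin{lemma}\label{LU}
Let $\beta_1,\dots,\beta_n\in\{0,\dots,p-1\}$ and $k\in\ZZ$. The matrix
\[
\Big(\prod_{i=1}^nu_{\beta_i+p\mu_i-\mu_i'}\Big)_{\mu,\mu'},
\]
indexed by the vectors in $\ZZ_{\ge0}^n$ with sum at most $k$, is invertible modulo $p$.
\end{lemma}

\begin{proof}
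For $0\le\beta\le p-1$ and $\phi\in\FF_p[\![Z]\!]$, let $\Phi(\phi)$ be the series whose coefficient of $Z^i$ is the coefficient of $Z^{\beta+pi}$ in $E\phi$. The matrix of $\Phi$ is $(u_{\beta+pi-j})_{i,j\ge0}$. Put $\nabla=Z\frac d{dZ}-\beta+Z$. Then
\[
\big(Z\tfrac d{dZ}-\beta\big)(E\phi)=E\cdot\big(\nabla+Z^p+Z^{p^2}+\cdots\big)\phi,
\]
so $\Phi(\nabla\phi)=-(Z+Z^p+\cdots)\Phi(\phi)$. The polynomial $\nabla^j(1)$ is monic of degree $j$, and $\Phi(\nabla^j(1))$ has lowest term $(-1)^jZ^j/\beta!$. Hence $(u_{\beta+pi-j})$ is a lower triangular matrix times an upper triangular matrix, both with nonzero diagonal.

The tensor product of $n$ such matrices has the same kind of factorization for the coordinatewise order on $\ZZ_{\ge0}^n$. Our index set is closed downwards for this order, so the factorization restricts to it.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{cube}]
Number the coordinates so that the numbers $r_i-\ell(r_i)$ are nonincreasing. They all have level $0$, so they differ by less than $1$. By \eqref{digit}, the digits $b_i:=b(r_i)$ satisfy $p-1\ge b_1\ge\dots\ge b_n\ge0$.

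For $z,z'\in r+\ZZ^n$ define integer vectors $y,y',R,\nu$ by
\[
y_i=\ell(z_i),\quad y_i'=\ell(z_i'),\quad R_i=\ell(pz_i)=\lambda+py_i+b_i,\quad\nu=R-y'.
\]
Then $H^F_{z,\rho(z')}$ is the coefficient of $\pi^{\max R-\max y'}X^\nu$ in $E_F$. For a permutation $\sigma$, let $C_\sigma\subset\RR^n$ be the chamber $v_{\sigma(1)}\ge\dots\ge v_{\sigma(n)}$. Let $\sigma_z$ be the lexicographically first $\sigma$ with $y\in C_\sigma$; it lists equal coordinates of $y$ by increasing index. By our numbering, $z$ and $R$ also lie in $C_{\sigma_z}$.

Put $\|v\|=\sum_{i<j}|v_i-v_j|$, and let $1_I$ be the indicator vector of $I$. Substitute $a_I=\xi^{\|1_I\|}$ for an indeterminate $\xi$. Multiply row $z$ by $\xi^{-\|R\|}$ and column $z'$ by $\xi^{\|y'\|}$. The terms of the $(z,z')$-entry correspond to decompositions $R=y'+\sum j_I1_I$ with $j_I\ge0$ and $\sum j_I=\max R-\max y'$. Such a term is $\prod u_{j_I}$ times $\xi$ to the power
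\[
\|y'\|+\sum j_I\|1_I\|-\|R\|.
\]
Write $\sigma=\sigma_z$. We have $\|v\|\ge\sum_{i<j}(v_{\sigma(i)}-v_{\sigma(j)})$, with equality exactly on $C_\sigma$. So this power is nonnegative, and it is zero exactly when $y'$ and all $1_I$ with $j_I>0$ lie in $C_\sigma$. In that case the sets $I$ have the form $\{\sigma(1),\dots,\sigma(i)\}$, with $j_I=\nu_{\sigma(i)}-\nu_{\sigma(i+1)}$, where $\nu_{\sigma(n+1)}:=0$. The condition on $\sum j_I$ is then automatic. Thus at $\xi=0$ the entry becomes
\begin{equation}\label{limit}
\prod_{i=1}^nu_{\nu_{\sigma(i)}-\nu_{\sigma(i+1)}}\quad\text{if }y'\in C_\sigma,\qquad0\quad\text{otherwise}.
\end{equation}
It suffices to show that this matrix is invertible. If $y'\in C_\sigma$, then $\sigma_{z'}\le\sigma$ lexicographically. So the matrix is block triangular, with one diagonal block $\sigma_z=\sigma_{z'}=\sigma$ for each $\sigma$.

Fix $\sigma$. For $i<n$, let $\delta_i=1$ if $\sigma(i)>\sigma(i+1)$, and $\delta_i=0$ otherwise. Put
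\begin{align*}
\mu_i&=y_{\sigma(i)}-y_{\sigma(i+1)}-\delta_i,&
\beta_i&=b_{\sigma(i)}-b_{\sigma(i+1)}+(p-1)\delta_i\qquad(i<n),\\
\mu_n&=\lfloor z_{\sigma(n)}\rfloor,&
\beta_n&=\ell(pr_{\sigma(n)})-\ell(r_{\sigma(n)}).
\end{align*}
All $\beta_i$ lie in $\{0,\dots,p-1\}$, by the ordering of the $b_i$ and by \eqref{beta}. Since $z\in C_{\sigma_z}$, the map $z\mapsto\mu$ is a bijection from $\{z\in r+\ZZ_{\ge0}^n\mid\sigma_z=\sigma\}$ onto $\ZZ_{\ge0}^n$. The level $\ell(z)=y_{\sigma(1)}$ differs from $\sum\mu_i$ by a constant. Finally, if $z'$ corresponds to $\mu'$, then
\[
\nu_{\sigma(i)}-\nu_{\sigma(i+1)}=\beta_i+p\mu_i-\mu_i'\qquad(1\le i\le n).
\]
So each diagonal block of \eqref{limit} is invertible by Lemma~\ref{LU}.
\end{proof}

\subsection{Proof of Proposition~\ref{edge}}\label{sec53}

Put $j_0=\ell(0)$, and let $T$ be the set of $z\in\frac1d\ZZ_{\ge0}$ of level $j_0$. Then $T\subset[0,1)$, and $\Omega$ is the union of $\rho(T)$ and the set of elements of $\frac1d\ZZ$ of level greater than $j_0$. Admissibility is used only in the following lemma.

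\begin{lemma}\label{balance}
Every coset of $\frac1g\ZZ$ contains equally many elements of $T$ and of $\rho(T)$.
\end{lemma}

\begin{proof}
We have $dT=\{0,1,\dots,k-1\}$, where $k$ is congruent modulo $d$ to $\lceil dc\rceil$ or to $\lfloor dc\rfloor+1$, according to the sign. Since $c$ is admissible, either $p\equiv1\pmod{d/g}$, or $k\equiv0$ or $1\pmod{d/g}$. In each case the multiset of residues of $dT$ modulo $d/g$ is stable under multiplication by $p$. This suffices, because $\rho(z)\equiv pz\pmod\ZZ$.
\end{proof}

We take
\[
Y=X\Big(1+\sum_\tau a_\tau X^{-\tau}\Big),\qquad\tau\in\tfrac1g\ZZ\cap(0,1),
\]
and put $J=\theta(Y)/Y$. Since $p\nmid d$, the binomial series defines $Y^z\in K(\!(X^{-1/d})\!)$ for $z\in\frac1d\ZZ$. For $\epsilon\in\{0,1\}$, the series $Y^zJ^\epsilon$ has leading term $X^z$. So every element of $A$ has a unique expansion in these series, which we call its \emph{$\epsilon$-expansion}. We have
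\begin{equation}\label{exact}
\theta(Y^z)=zY^zJ,\qquad\theta(Y)\,Y^z=Y^{z+1}J,\qquad Y\cdot Y^zJ=Y^{z+1}J.
\end{equation}

\begin{lemma}\label{bottom}
For $z\in\rho(T)$ and $s\in T$, let $G^\epsilon_{z,s}$ be the coefficient of $Y^zJ^\epsilon$ in the $\epsilon$-expansion of $X^s$. Then $\det G^0$ and $\det G^1$ are nonzero polynomials in the $a_\tau$.
\end{lemma}

\begin{proof}
Modulo terms of degree at least $2$ in the $a_\tau$, we have
\[
X^s\equiv Y^sJ^\epsilon-\sum_\tau(s-\epsilon\tau)\,a_\tau\,Y^{s-\tau}J^\epsilon.
\]
In particular, the constant term of $G^\epsilon_{z,s}$ is $1$ if $z=s$ and $0$ otherwise. Put $T_-=\rho(T)\setminus T$ and $T_+=T\setminus\rho(T)$. The elements of $T_-$ are negative and have level $j_0$, so $0<s-z<1$ for $z\in T_-$ and $s\in T_+$. Set $a_\tau=0$ for $\tau\notin\frac1g\ZZ$. Up to sign, the parts of degree $\#T_+$ of $\det G^0$ and $\det G^1$ are
\[
\Big(\prod_{s\in T_+}s\Big)\det(a_{s-z})_{z\in T_-,\,s\in T_+}
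\quad\text{and}\quad
\Big(\prod_{z\in T_-}z\Big)\det(a_{s-z})_{z\in T_-,\,s\in T_+}.
\]

The scalar factors are nonzero in $K$. Indeed, if $s\in T$ lies in $p\ZZ_{(p)}$, then $s/p\in T$ and $\rho(s/p)=s$, so $s\notin T_+$. If $z=\rho(r)$ with $r\in T$ lies in $p\ZZ_{(p)}$, then \eqref{beta} forces $z=pr\ge0$, so $z\notin T_-$.

By Lemma~\ref{balance}, the matrix $(a_{s-z})$ splits into square blocks, one for each coset of $\frac1g\ZZ$. In each block, the variable with the largest index $s-z$ occurs exactly once, and its cofactor is a smaller determinant of the same form. By induction on the size, every block has nonzero determinant.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{edge}]
Choose $a_\tau\in K$ so that $G^0$ and $G^1$ are invertible. For $z\in\frac1d\ZZ$ put
\[
\omega(z)=\begin{cases}2\ell(z)+1&\text{if }z\in\rho(T)+\ZZ,\\2\ell(z)&\text{otherwise.}\end{cases}
\]
For $z\in\rho(T)$, let $v_z^\epsilon\in A_{j_0}$ be the element whose $\epsilon$-expansion has coefficient $1$ at $z$ and coefficient $0$ at the other elements of $\rho(T)$. For $\ell(z)>j_0$, let $v_z^\epsilon$ be obtained from $Y^zJ^\epsilon$ by deleting the negative powers of $X$, as in the classical construction of Faber polynomials. The deleted part has an $\epsilon$-expansion supported in levels at most $j_0$. In both cases $v_z^\epsilon\in A_{\ell(z)}$, and
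\begin{equation}\label{lead}
v_z^\epsilon=Y^zJ^\epsilon+\big(\text{terms in }Y^{z'}J^\epsilon\text{ with }\omega(z')<\omega(z)\big).
\end{equation}

By \eqref{lead}, the $v_z^\epsilon$ for $z\in\Omega$ are linearly independent. Since $\rho$ preserves levels, the number of those with $\ell(z)\le j$ is $\dim A_j$. This proves (1).

It also follows from \eqref{lead} that an element of $A$ whose $1$-expansion involves only indices with $\omega<k$ is a combination of the $v_z^1$ with $\omega(z)<k$. Applying \eqref{exact} to \eqref{lead}, and using $\omega(z+1)=\omega(z)+2$, we obtain (2).
\end{proof}

\end{document}
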